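\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fu}{\mathfrak u}
\newcommand{\msl}{\mathfrak{sl}}
\newcommand{\cW}{\mathcal W}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\bt}{\mathbf t}
\newcommand{\U}{\mathrm U}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\si}{\sigma}
\newcommand{\vep}{\varepsilon}
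\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[The PBW-filtration and $E$-dag polynomials]
{The PBW-filtration and $E$-dag polynomials:\\
proofs and counterexamples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Cherednik--Orr conjecture identifies the limits $t\to\infty$ of
the antidominant nonsymmetric Macdonald polynomials with the
characters of level-one Demazure modules graded by the sum of the
Kac--Moody degree and the PBW-degree. Cherednik and Feigin verified
its extremal part for the classical root systems and $G_2$. We show
that the extremal part holds for all untwisted root systems, that the
full conjecture holds in type $A$ for all weights, and that the full
conjecture is false in types $E_6,E_7,E_8$. In type $A$ we also
compute the character which records the two degrees separately. For
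all simply-laced root systems, the conjectured equality is proved to
hold as an inequality between partial sums of coefficients.
\end{abstract}

\maketitle
{\small\centerline{{\bf MSC} (2020): 17B10, 17B67, 33D52, 05E10}}
\tableofcontents

\section{\sc Introduction}

Let $\fg=\fn\oplus\fh\oplus\fn^-$ be a complex simple Lie algebra with
root system $R$, Weyl group $W$ and set of dominant weights $P_+$.
Simple roots are numbered as in Bourbaki. This paper compares the
PBW-filtration of the modules over $\fg$ and $\fg[z]$ with the
$E$-dag polynomials $E^\dag_b=E_b(X;q,t\to\infty)$, where $E_b$ are
the nonsymmetric Macdonald polynomials of the untwisted affine
extension of $R$. In order to work with highest vectors, we set
\[
\cE_\la=(E^\dag_{-\la})^*\ \text{ for }\la\in P_+,\qquad
\text{where }(q^mX_\mu)^*=q^{-m}X_{-\mu}.
\]

\subsection{\bf The two conjectures}
The coefficient of $X_{w(\la)}$ in $\cE_\la$ is a pure power
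$q^{e(\la,w)}$. Let $d(\la,w)$ be the PBW-degree of the vector of
weight $w(\la)$ in the irreducible module $V_\la$. The main theorem of
Cherednik and Feigin \cite{CF} is that $e(\la,w)=d(\la,w)$ in types
$A,B,C,D,G_2$. They expected the same for all $R$.

This is the extremal part of an affine conjecture. For simply-laced
$R$, the $\fg$-stable level-one Demazure modules are the local Weyl
modules $\cW_\la$ \cite{CL,FoL}. Let $\cB_\la(q,\tau)$ be the
{\em bi-character} of $\cW_\la$, where $q$ records the degree in $z$
and $\tau$ records the PBW-degree. After applying the Chevalley
involution, Conjecture 2.7 of Cherednik and Orr \cite{CO}, restated in
\cite{CF}, reads
\begin{equation}\label{conj}
\cE_\la=\cB_\la(q,q).
\end{equation}

Feigin and Makedonskyi proved \eqref{conj} for $\msl_n$ when
$\la=m\om_k$ or $\la=m\om_1+m'\om_{n-1}$ \cite{FM1}, and in all types
for the multiples of cominuscule fundamental weights \cite{FM2}.
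To our knowledge, these are the most general cases treated so far.
The left-hand side is well understood. It has an alcove path formula
\cite{OS}, and it is the character of a generalized Weyl module
\cite{FM2}. On the PBW-side, $d(\la,w_0)$ was computed for all $R$ in
\cite{BBDF}, and finding $\cB_\la$ was posed as a problem in
\cite{FM1}, already for type $A$.

\subsection{\bf Main results}

\begin{theorem}\label{EXT}
For every root system $R$, all $\la\in P_+$ and all $w\in W$, one has
$e(\la,w)=d(\la,w)$.
\end{theorem}

This is a short consequence of the main theorem of \cite{FM2}. Most of
our work concerns the full conjecture.

\begin{theorem}\label{TYPEA}
In type $A$, equality \eqref{conj} holds for every $\la\in P_+$.
\end{theorem}

\begin{theorem}\label{TYPEE}
In types $E_6,E_7,E_8$, equality \eqref{conj} fails for every
$\la\in P_+$ with $(\la,\al_4^\vee)\ge2$. In types $E_7,E_8$, it also
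fails whenever $(\la,\al_2^\vee)\ge2$.
\end{theorem}

Both theorems rest on Theorem \ref{DEFECT}. It states that
$(\cE_\la-\cB_\la(q,q))/(1-q)$ always has nonnegative coefficients,
and it describes the value of this polynomial at $q=1$ under fusion
products. For type $A$ we then obtain a lattice path formula for
$\cB_\la(q,\tau)$ (Theorem \ref{BICHAR}). For $E_6$ we show that the
natural map of PBW-graded modules
$V^a_{2\om_4}\to V^a_{\om_4}\otimes V^a_{\om_4}$ has a kernel. The
corresponding maps are injective in types $A$ and $C$
\cite{FFL1,FFL2}; for Demazure submodules in type $A$, counterexamples
were found by Makhlin \cite{Mkh}. No computer calculations are used.
We do not decide \eqref{conj} in type $D$.

\section{\sc Weyl modules and extremal degrees}

\subsection{\bf Basic notations}
The {\em local Weyl module} $\cW_\la$ is the $\fg[z]$-module generated
by a vector $v$ of weight $\la$ subject to
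\[
\fn[z]v=0,\qquad z\fh[z]v=0,\qquad
f_\al^{(\la,\al^\vee)+1}v=0\quad(\al\in R_+).
\]
It is finite-dimensional and graded by the degree in $z$. Its part of
degree zero is $V_\la$, and the weights $w(\la)$ have multiplicity
one. We write $\ch_q\cW_\la$ for its graded character and $\chi_\la$
for the value at $q=1$. All cyclic vectors will be denoted by $v$.

For a module $M=\U(\fn^-[z])v$, the {\em PBW-filtration} is
\[
F_sM=\mathrm{span}\{x_1\cdots x_rv\,:\,x_i\in\fn^-[z],\ r\le s\}.
\]
The operators from $\fn^-[z]$ commute on the associated graded space
$M^a=\bigoplus_sF_sM/F_{s-1}M$. The bi-character is
\[
\cB_\la(q,\tau)=\sum_{s\ge0}\tau^s\ch_q(F_s\cW_\la/F_{s-1}\cW_\la).
\]
Inequalities between characters are understood coefficientwise.

\subsection{\bf Generalized Weyl modules}
Let $\widehat\fn=\fn\oplus z\fg[z]$. Denote by $\cW^\dag_\la$ the
graded $\widehat\fn$-module generated by a vector $v$ of weight $\la$
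and degree $0$ subject to
\begin{equation}\label{dagrel}
\fn v=0,\qquad z\fh[z]v=0,\qquad
(f_\al z)^{(\la,\al^\vee)+1}v=0\quad(\al\in R_+).
\end{equation}
By \cite[Theorem A]{FM2}, which holds for all $R$, it is isomorphic to
$\cW_\la$ as an $\fh$-module, and its graded character is
$w_0E_{w_0(\la)}(X;q^{-1},\infty)$. Since $-w_0$ is a diagram
automorphism, this means that
\begin{equation}\label{FM}
\ch_q\cW^\dag_\la=\cE_\la,\qquad \cE_\la|_{q=1}=\chi_\la .
\end{equation}

\begin{proof}[Proof of Theorem \ref{EXT}]
If $xz^k\in\widehat\fn$, then $xF_sV_\la\subset F_{s+k}V_\la$. Let
$xz^k$ act on $V^a_\la$ by the induced operator of degree $k$. This
makes $V_\la^a$ a graded $\widehat\fn$-module. It is generated by $v$,
and \eqref{dagrel} holds. Therefore $V_\la^a$ is a graded quotient of
$\cW_\la^\dag$. The weight $w(\la)$ has multiplicity one in both
modules. It occurs in degree $d(\la,w)$ in the first and, by
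\eqref{FM}, in degree $e(\la,w)$ in the second.
\end{proof}

\section{\sc The defect}

From now on $R$ is simply-laced and $(\al,\al)=2$ for $\al\in R$.

\subsection{\bf Fusion products}
Let $\cW_\la(c)$ be the pull-back of $\cW_\la$ under $z\mapsto z+c$.
For $\la=\la_1+\dots+\la_N$ with $\la_a\in P_+$, and for distinct
$c_a\in\C$, set
\begin{equation}\label{M}
M=\cW_{\la_1}(c_1)\otimes\dots\otimes\cW_{\la_N}(c_N).
\end{equation}
The $a$-th factor is killed by $(z-c_a)^k\fg[z]$ for large $k$. By the
Chinese remainder theorem, $\fn^-[z]$ acts on the factors
independently. Hence $M$ is generated by $v=v\otimes\dots\otimes v$,
and $F_\bullet M$ is the tensor product of the PBW-filtrations of the
factors.

Let $M_{\le d}$ be the image of the part of $\U(\fn^-[z])$ of
$z$-degree at most $d$. The associated graded space $\gr M$ is the
fusion product of \cite{FeL}. By \cite{CL,FoL},
\begin{equation}\label{fusion}
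\gr M\cong\cW_\la,\qquad\text{in particular,}\quad
\chi_\la=\chi_{\la_1}\cdots\chi_{\la_N}.
\end{equation}
We will need the sum of the PBW-degrees in each weight space:
\[
\Sigma(M)=\sum_{s\ge0}s\ch(F_sM/F_{s-1}M)=\sum_{s\ge0}\ch(M/F_sM).
\]

\begin{lemma}\label{SEMI}
One has $\ch F_s\cW_\la\le\ch F_sM$ for all $s$, so that
$\Sigma(\cW_\la)\ge\Sigma(M)$. Suppose that some vector of weight
$\mu$ in $V_\la\subset\bigotimes_aV_{\la_a}$ lies in the $s$-th term
of the tensor product filtration, but not in $F_sV_\la$. Then the
coefficient of $X_\mu$ in $\Sigma(\cW_\la)-\Sigma(M)$ is positive.
\end{lemma}

\begin{proof}
A monomial of length at most $s$ and of $z$-degree $d$ sends $v$ to
$F_sM\cap M_{\le d}$. So \eqref{fusion} embeds $F_s\cW_\la$ into
\[
\bigoplus_d\,(F_sM\cap M_{\le d})/(F_sM\cap M_{\le d-1}),
\]
whose character is $\ch F_sM$. For $d=0$ this embedding is
$F_sV_\la\subset F_sM\cap V_\la$, which gives the last claim.
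\end{proof}

\subsection{\bf The Leibniz rule}
The nil-DAHA enters through the formula
\begin{equation}\label{bardag}
\cE_\la=q^{(\rho,\la)}\,\cD(\ch_q\cW_\la).
\end{equation}
Here $\cD$ does not depend on $\la$. It is a product of an element of
length zero of the extended affine Weyl group and of Demazure
operators
\[
\overline T_i'=1+(1-X_{\al_i})^{-1}(s_i-1),\qquad i\ge0,\quad
X_{\al_0}=qX_{-\theta},
\]
where $\theta$ is the maximal root. This is
\cite[Proposition 2.5]{CO} (see also the subsection on bar- and
dag-polynomials in \cite{CF}), combined with the equality
$E_{w_0(\la)}(X;q,0)=\ch_q\cW_\la$ from \cite{San,Ion,FoL}. Set
\[
K_\la=\frac{\partial}{\partial q}
\bigl(\cE_\la-\ch_q\cW_\la\bigr)\Big|_{q=1}.
\]

\begin{lemma}\label{LEIB}
The ratio $K_\la/\chi_\la$ is additive in $\la\in P_+$.
\end{lemma}

\begin{proof}
Expand $\cD$ and move the group elements to the right. On
$W$-invariant functions it becomes a finite sum
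$\sum_{b\in P}a_b\Gamma_b$, where $\Gamma_bX_\mu=q^{(b,\mu)}X_\mu$.
The coefficients $a_b$ are polynomials in the expressions
$(1-q^jX_\al)^{-1}$ with $\al\in R$, so they are regular at $q=1$.
Also $\sum_ba_b=\cD(1)=1$. For $W$-invariant $f$ we obtain
$\cD f-f=\sum_ba_b(\Gamma_bf-f)$, and every $\Gamma_bf-f$ vanishes at
$q=1$. Now \eqref{bardag} gives
\[
K_\la=(\rho,\la)\chi_\la+\sum_ba_b|_{q=1}\,\partial_b\chi_\la,
\qquad\text{where }\partial_bX_\mu=(b,\mu)X_\mu.
\]
The $\partial_b$ are derivations and $\chi_\la$ is multiplicative in
$\la$, whence the claim.
\end{proof}

\subsection{\bf The inequality}

\begin{theorem}\label{DEFECT}
(i) The ratio $(\cE_\la-\cB_\la(q,q))/(1-q)$ is a polynomial with
nonnegative integer coefficients. In particular, \eqref{conj} holds if
and only if its value $D_\la$ at $q=1$ is zero.

(ii) For $M$ from \eqref{M},
\begin{equation}\label{defect}
D_\la=\bigl(\Sigma(\cW_\la)-\Sigma(M)\bigr)
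+\sum_{a}D_{\la_a}\prod_{b\ne a}\chi_{\la_b},
\end{equation}
and every summand on the right has nonnegative coefficients.
\end{theorem}

\begin{proof}
We use the fusion filtration of \cite[Section 2.1]{FM2} with a single
factor. Since $1+z$ is invertible modulo any power of $z$, the module
$\cW_\la(1)$ is generated by $v$ over $\widehat\fn$. Let $G_m$ be the
image of the part of $\U(\widehat\fn)$ of degree at most $m$. The
associated graded module satisfies \eqref{dagrel}, and by \eqref{FM}
its dimension is that of $\cW^\dag_\la$. Hence
\[
\sum_mq^m\ch G_m=\cE_\la/(1-q).
\]
The polynomials $(1+z)^{j+1}$ with $0\le j\le k$ have the same span as
$(1+z)z^j$ with $0\le j\le k$. By the PBW theorem, the subspace
$G_m\subset\cW_\la$ is therefore spanned by the vectors
\begin{equation}\label{Gm}
\bigl(f_{\beta_1}(1+z)z^{k_1}\bigr)\cdots
\bigl(f_{\beta_r}(1+z)z^{k_r}\bigr)v,\qquad r+k_1+\dots+k_r\le m.
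\end{equation}
Let $H_m$ be the span of the vectors
$(f_{\beta_1}z^{k_1})\cdots(f_{\beta_r}z^{k_r})v$ with the same
restriction. Then
\[
\sum_mq^m\ch H_m=\cB_\la(q,q)/(1-q).
\]
Choose a basis of $H_m$ among these vectors. They are the components
of lowest $z$-degree of the corresponding vectors \eqref{Gm}, so the
latter are linearly independent. Thus $\ch H_m\le\ch G_m$, with
equality for large $m$. This proves (i).

Differentiating at $q=1$ gives $D_\la=\Sigma(\cW_\la)-K_\la$. Since
$F_\bullet M$ is the tensor product filtration,
$\Sigma(M)/\chi_\la=\sum_a\Sigma(\cW_{\la_a})/\chi_{\la_a}$. Together
with Lemma \ref{LEIB}, this yields \eqref{defect}. The summands are
nonnegative by (i) and Lemma \ref{SEMI}.
\end{proof}

\begin{corollary}\label{CRIT}
(i) If \eqref{conj} fails for $\la$, then it fails for all weights in
$\la+P_+$.

(ii) Equality \eqref{conj} holds for $\la=\sum m_k\om_k$ if and only
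if it holds for each $\om_k$ with $m_k>0$ and
$\cB_\la(1,\tau)=\prod_k\cB_{\om_k}(1,\tau)^{m_k}$.
\end{corollary}

\begin{proof}
Both claims follow from \eqref{defect}. For (ii), take all $\la_a$
fundamental. By Lemma \ref{SEMI}, $\Sigma(\cW_\la)=\Sigma(M)$ if and
only if $\ch F_s\cW_\la=\ch F_sM$ for all $s$.
\end{proof}

\section{\sc The case of \texorpdfstring{$\msl_n$}{sl(n)}}

Let $\fg=\msl_n$ and $\la=\sum_{k=1}^{n-1}m_k\om_k$. Recall that
$\cW_{\om_k}=V_{\om_k}=\Lambda^k\C^n$. Fix disjoint sets
$Z_k\subset\C$ with $|Z_k|=m_k$, let $Z$ be their union, and take
\[
M=\bigotimes_k\bigotimes_{c\in Z_k}V_{\om_k}(c).
\]
We will find monomials that give a basis of $M$ compatible with both
$F_\bullet M$ and $M_{\le\bullet}$. In each factor we use the basis
from \cite{FFL1}. The method of estimating Weyl modules through
leading monomials and symmetric functions appears in \cite{FM3,Mak}.

\subsection{\bf Lattice paths}
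A {\em $k$-path} goes from $(0,0)$ to $(k,n-k)$ by horizontal steps
$(1,0)$ and vertical steps $(0,1)$. By convention, it enters $(0,0)$
vertically. A {\em configuration} $\ga$ assigns a $k$-path to each
$c\in Z_k$, for all $k$. A {\em vertex} is a point
$p=(i,j)\in\Z_{\ge0}^2$ with $i+j\le n-1$. The elements of $Z$ whose
paths visit $p$ form four sets:
\[
\begin{array}{l|cc}
 &\text{leave vertically}&\text{leave horizontally}\\ \hline
\text{enter horizontally}&T_p&A_p\\
\text{enter vertically}&B_p&U_p
\end{array}
\]
Their cardinalities $t_p,a_p,b_p,u_p$, for all $p$, form the
{\em shape} $\si$ of $\ga$. The shape determines the number $h_k$ of
$k$-paths with horizontal last step. Set
\[
\Phi_\si(q)=\prod_{k=1}^{n-1}\binom{m_k}{h_k}_{\!q}\
\prod_pq^{a_pb_p}\binom{t_p+b_p}{t_p}_{\!q}\binom{u_p+a_p}{u_p}_{\!q}.
\]
The vertices $p=(i,j)$ with $i\ge1$ correspond bijectively to the
positive roots $\al_p=\vep_i-\vep_{n-j}$. For $i=0$ one has $t_p=0$.

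\begin{theorem}\label{BICHAR}
One has $\ch F_s\cW_\la=\ch F_sM$ for all $s$, and
\[
\cB_\la(q,\tau)=X_\la\sum_\si\Phi_\si(q)
\prod_{p}\,(\tau X_{-\al_p})^{t_p},
\]
where the sum is over all shapes of configurations.
\end{theorem}

For example, let $n=4$ and $\la=\om_1+\om_2$. Three configurations
contribute to the weight $\la-\al_1-2\al_2-\al_3$. Writing the paths
as words in the steps, they are
\[
(\mathsf{vhvv},\mathsf{hhvv}),\quad(\mathsf{vvvh},\mathsf{hvhv}),\quad
(\mathsf{hvvv},\mathsf{vhhv}).
\]
They give $(2+q)\tau^2$, in agreement with the table in \cite{CF}.

We begin by forgetting the weights and $\tau$.

\begin{lemma}\label{COUNT}
The sum $\sum_\si\Phi_\si(q)$ equals the graded dimension
$\dim_q\cW_\la$.
\end{lemma}

\begin{proof}
Fix the number of paths on each edge. At the vertex $p$, this fixes
$t_p+b_p$, $u_p+a_p$ and $t_p+a_p$. The remaining choices at different
vertices are independent. By the $q$-Vandermonde identity, the sum
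over the choices at $p$ is
\[
\sum q^{a_pb_p}\binom{t_p+b_p}{t_p}_{\!q}\binom{u_p+a_p}{a_p}_{\!q}
=\binom{t_p+a_p+b_p+u_p}{t_p+a_p}_{\!q}.
\]
So each lattice point, the endpoints included, contributes
$\binom mh_q$, where $m$ paths arrive at this point and $h$ of them
arrive horizontally. The number of paths through $(k,n-1-k)$ is
$m_k'=m_k-h_k+h_{k+1}$, and the points on the axes contribute $1$.
Hence $\Phi(\la)=\sum_\si\Phi_\si$ satisfies
\[
\Phi(\la)=\sum_{h_1,\dots,h_{n-1}}\ \prod_{k=1}^{n-1}
\binom{m_k}{h_k}_{\!q}\ \Phi\Bigl(\sum_{k=1}^{n-2}m_k'\om_k\Bigr),
\]
where the last factor refers to $\msl_{n-1}$ and is $1$ for $n=2$.
This is the recursion for $\dim_q\cW_\la$ given by the Chari--Loktev
basis \cite[Sections 2.1.2--2.1.4]{CL}.
\end{proof}

\subsection{\bf Interpolation}
By a {\em polynomial in} several finite subsets of $\C$ we mean a
polynomial in their power sums, the $r$-th power sum having degree
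$r$. Given $\bt=(t_p)$, let $\Omega_\bt$ be the set of configurations
with $|T_p|=t_p$ for all $p$. Let $\cP_\bt(d)$ be the space of
functions on $\Omega_\bt$ given by polynomials of degree at most $d$
in the sets $T_p$. Let $N_\bt(d)$ be the sum of the coefficients of
$1,q,\dots,q^d$ in $\sum\Phi_\si$, where $\si$ runs over the shapes
occurring in $\Omega_\bt$.

\begin{proposition}\label{INTER}
One has $\dim\cP_\bt(d)\ge N_\bt(d)$.
\end{proposition}

\begin{proof}
{\em Step 1: the edges.} Put $I_p=U_p\sqcup B_p$ and
$O_p=U_p\sqcup A_p$. These are the paths entering $p$ vertically and
those leaving it horizontally; note that $U_p=I_p\cap O_p$. Identify
subsets of $Z$ with their indicator functions. Then $I_{(0,0)}=Z$,
$I_{(i,0)}=0$ for $i>0$, $O_{(n-1,0)}=0$, and
\begin{align*}
I_{(i,j)}&=(I-U+T)_{(i,j-1)}&&\text{for }j>0,\\
O_{(i,j)}&=(O-U+T)_{(i+1,j)}&&\text{for }i+j<n-1,\\
O_{(i,j)}&=Z_{i+1}-(I-U+T)_{(i+1,j-1)}&&\text{for }i+j=n-1,\ j>0.
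\end{align*}
List the vertices as $p_1,\dots,p_L$, by increasing $j$ and then by
decreasing $i$. It follows that $I_{p_l}$ and $O_{p_l}$ are fixed
integer combinations of the $Z_k$ and of $T_{p_r},U_{p_r}$ with $r<l$.
The same relations hold for the power sums and for the cardinalities.
In particular, a shape is determined by $\bt$ and
$(u_{p_1},\dots,u_{p_L})$. We order the shapes in $\Omega_\bt$
lexicographically by this sequence.

{\em Step 2: a single shape.} The configurations of a given shape
$\si$ can be constructed backwards. First choose in each $Z_k$ the
subset $O_{(k-1,n-k)}$ of size $h_k$. Then, by decreasing $i+j$,
choose $T_p$ in the set $T_p\sqcup B_p$ and $U_p$ in the set
$U_p\sqcup A_p$; both ambient sets are already known. Only the
cardinalities are prescribed in these choices.

The Schur polynomials whose diagrams fit into an $r\times(m-r)$
rectangle form a basis of the functions on the $r$-subsets of any
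$m$-element subset of $\C$. Indeed, up to nonzero factors, their
values form the $r$-th exterior power of a Vandermonde matrix. The
generating function of their degrees is $\binom mr_q$. Taking
products over the successive choices, we get a basis $\{g\}$ of the
functions on the configurations of shape $\si$. By Step 1, each $g$
is a polynomial in the sets $T_p,U_p$. Its degree is at most the total
size $|g|$ of its diagrams, and
\begin{equation}\label{gdeg}
\sum_gq^{|g|+\sum_pa_pb_p}=\Phi_\si(q).
\end{equation}

{\em Step 3: eliminating the sets $U_p$.} We use a variant of
Sylvester's sums for subresultants. Let $I,O$ be sets of $u+b$ and
$u+a$ variables, and let $\Res(J,J')=\prod_{x\in J,\,y\in J'}(x-y)$.
For a symmetric polynomial $g$ in $u$ variables, put
\[
g^\sharp(I,O)=\sum_{U\subset I,\ |U|=u}g(U)\,
\frac{\Res(I\setminus U,\,O)}{\Res(I\setminus U,\,U)}.
\]
This is symmetric in $I$ and in $O$, with at most simple poles where
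two variables from $I$ coincide. Hence it is a polynomial, of degree
at most $\deg g+ab$. Now let $I,O$ be subsets of $\C$. Only the terms
with $U\supset I\cap O$ survive, so
\begin{equation}\label{sylv}
g^\sharp(I,O)=
\begin{cases}
0&\text{if }|I\cap O|>u,\\
\Res(I\setminus O,\,O\setminus I)\,g(I\cap O)&\text{if }|I\cap O|=u.
\end{cases}
\end{equation}

Start with $g_L=g$ from Step 2. Suppose that $g_l$ is a polynomial in
all $T_p$ and in $U_{p_1},\dots,U_{p_l}$. Apply $\sharp$ with respect
to $U_{p_l}$, taking $u,a,b$ from $\si$ at $p_l$ and treating the
other sets as parameters. Write the result in the power sums of $I,O$,
and substitute the expressions for $I_{p_l},O_{p_l}$ from Step 1. This
defines $g_{l-1}$. In the end,
$g_0\in\cP_\bt(|g|+\sum_pa_pb_p)$.

Let $\ga\in\Omega_\bt$ have the same $u_{p_1},\dots,u_{p_{l-1}}$ as
$\si$. Then its sets $I_{p_l},O_{p_l}$ have the cardinalities
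prescribed by $\si$, and \eqref{sylv} applies. If $|U_{p_l}|$ is
greater than in $\si$, then $g_{l-1}(\ga)=0$. If it is the same, then
$g_{l-1}(\ga)=\Res(B_{p_l},A_{p_l})\,g_l(\ga)$. Consequently $g_0$
vanishes on all shapes greater than $\si$. On the shape $\si$ it
equals $g$ times the nowhere vanishing function
$\prod_p\Res(B_p,A_p)$. The functions $g_0$, for all $\si$ and $g$,
are therefore linearly independent. It remains to use \eqref{gdeg}.
\end{proof}

\subsection{\bf The bi-character}

\begin{proof}[Proof of Theorem \ref{BICHAR}]
A monomial in the $f_{\vep_i-\vep_l}$ is nonzero on $v\in V^a_{\om_k}$
exactly when its pairs $(i,l)$ form a bijection between some
$J\subset[1,k]$ and $J'\subset[k+1,n]$. It then gives, up to sign, the
standard basis vector of $\Lambda^k\C^n$ indexed by
$([1,k]\setminus J)\cup J'$. Define the {\em cost} of a monomial as
the sum of the products $il$ over its factors. For given $J,J'$, the
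order-reversing bijection is the only one of minimal cost. The
order-reversing bijections are exactly the sets $\{\al_p\}$, where $p$
runs over the points at which a $k$-path turns from horizontal to
vertical. So $M^a$ has the basis
\[
v_\ga=\bigotimes_{c\in Z}\ \prod_{p:\,c\in T_p}f_{\al_p}v,
\]
indexed by the configurations. The cost of $v_\ga$ is that of
$\prod_pf_{\al_p}^{t_p}$.

Consider a monomial
$y=\prod_p\prod_{r=1}^{t_p}(f_{\al_p}z^{k_{p,r}})$, with the factors
in any fixed order. Distributing them among the tensor factors, we
obtain in $M^a$
\begin{equation}\label{triang}
yv=\sum_{\ga\in\Omega_\bt}\varphi_y(\ga)\,v_\ga+
(\text{terms of smaller cost}),\qquad
\varphi_y=\prod_p\sum_{(c_r)}\prod_{r=1}^{t_p}c_r^{\,k_{p,r}}.
\end{equation}
Here $(c_r)$ runs over all orderings of $T_p$. Thus $\varphi_y$ is a
nonzero multiple of a product of monomial symmetric polynomials, and
the $\varphi_y$ with $y$ of $z$-degree at most $d$ span $\cP_\bt(d)$.

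For each $\bt$, select monomials $y$ so that, for every $d$, those of
$z$-degree at most $d$ give a basis of $\cP_\bt(d)$. The sets $T_p$
determine the configuration, so $\cP_\bt(d)$ contains all functions on
$\Omega_\bt$ for large $d$. By \eqref{triang}, the selected monomials
give a basis of $M^a$. Hence those of length at most $s$ give a basis
of $F_sM$. Counting those of $z$-degree at most $d$, we get
\[
\dim M_{\le d}\ \ge\ \sum_\bt\dim\cP_\bt(d)\ \ge\ \sum_\bt N_\bt(d)
\ =\ \dim M_{\le d},
\]
by Proposition \ref{INTER}, Lemma \ref{COUNT} and \eqref{fusion}.

All these inequalities are therefore equalities. So
$\dim\cP_\bt(d)=N_\bt(d)$, and the selected monomials give a basis of
$\gr M=\cW_\la$. In particular $\ch F_s\cW_\la\ge\ch F_sM$, and
Lemma \ref{SEMI} turns this into an equality. Thus the selected
monomials give a basis of $\cW_\la^a$. Counting them by $\bt$ and by
$z$-degree yields the formula for $\cB_\la$.
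\end{proof}

\begin{proof}[Proof of Theorem \ref{TYPEA}]
All weights of $\cW_{\om_k}=V_{\om_k}$ are extremal, so \eqref{conj}
holds for $\om_k$ by Theorem \ref{EXT} and \eqref{FM}. Now apply
Corollary \ref{CRIT}(ii) and the first claim of Theorem \ref{BICHAR}.
\end{proof}

\section{\sc Counterexamples in type \texorpdfstring{$E$}{E}}

We will find a fundamental weight $\om$ and an integer $s$ with the
following property:
\begin{itemize}
\item[$(\star)$] the zero weight space of $V_\om\otimes V_\om$ lies in
the $s$-th term of the tensor product filtration, but the zero weight
space of $V_{2\om}$ does not lie in $F_sV_{2\om}$.
\end{itemize}

\subsection{\bf General setup}
Let $\om=\om_i$ and $V=V_\om$. Assume that the coefficient $m$ of
$\al_i$ in $\theta$ is at least $2$. The coweight $h=\om_i^\vee$
defines a grading $\fg=\bigoplus_{|j|\le m}\fg_j$. Put
\[
\fu=\fg_{-1}\oplus\dots\oplus\fg_{-m},\qquad
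\fk=\fg_{-m}\oplus\fg_0\oplus\fg_m .
\]
The algebra $\fk$ is semisimple; its diagram is the completed Dynkin
diagram with the node $i$ removed. Let $V[l]$ be the eigenspace of $h$
with eigenvalue $(\om,\om)-l$. The highest vectors of $V$ and
$V_{2\om}$ are eigenvectors of $\fg_0$, so $\fn^-$ can be replaced by
$\fu$ in the definition of their PBW-filtrations.

\begin{lemma}\label{KINV}
(i) If $l>(\om,\om)$, then $V[l]=\fg_{-m}V[l-m]$.

(ii) Let $\ell\ne0$ be a $\fk$-invariant linear form on $V_{2\om}$.
For $x=\sum_jx_j\in\fu$ with $x_j\in\fg_{-j}$, set
$\psi(x)=\ell(\exp(x)v)$. Then $\psi$ is $[\fg_0,\fg_0]$-invariant,
does not depend on $x_m$, and is homogeneous of degree $2(\om,\om)$
when $x_j$ is given degree $j$. If $\psi$ has no terms of ordinary
degree at most $s$, then the zero weight space of $V_{2\om}$ does not
lie in $F_sV_{2\om}$.
\end{lemma}

\begin{proof}
An irreducible $\fk$-submodule of $V$ is generated over $\fg_{-m}$ by
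the eigenspace of $h$ with the largest eigenvalue. This eigenvalue is
nonnegative, since $h\in[\fk,\fk]$ has trace zero. This gives (i).

In (ii), $x_m\in\fk$ is central in $\fu$, the algebra $[\fg_0,\fg_0]$
kills $v$, and $\ell$ vanishes on the weight spaces of nonzero weight.
This gives the three properties of $\psi$. By symmetrization and
polarization, $F_sV_{2\om}$ is spanned by the vectors $x^kv$ with
$x\in\fu$ and $k\le s$. Under the last assumption, $\ell$ vanishes on
all of them, while it does not vanish on the zero weight space.
\end{proof}

\subsection{\bf The system \texorpdfstring{$E_7$}{E7}}

\begin{proposition}\label{E7}
For $E_7$, property $(\star)$ holds with $\om=\om_2$ and $s=6$.
\end{proposition}

\begin{proof}
Here $m=2$, $(\om,\om)=7/2$ and $\fk=\msl_8$. One has
$V[l]\subset F_{\lfloor(l+3)/2\rfloor}V$. For $l\le3$ this follows
from $V[l]\subset F_lV$, and for $l\ge4$ it follows by induction from
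Lemma \ref{KINV}(i). The zero weight space of $V\otimes V$ lies in
$\bigoplus_{l+l'=7}V[l]\otimes V[l']$. So its filtration degree is at
most $\lfloor13/2\rfloor=6$.

The symmetric pair $(E_7,\msl_8)$ corresponds to the split real form.
By the Cartan--Helgason theorem \cite[Chapter V, Theorem 4.1]{He},
$V_{2\mu}$ has a nonzero $\fk$-invariant linear form for every
$\mu\in P_+$. For $\mu=\om$, the polynomial $\psi$ depends only on
$x_1$, so it is homogeneous of ordinary degree $7$. Apply
Lemma \ref{KINV}(ii).
\end{proof}

\subsection{\bf The system \texorpdfstring{$E_6$}{E6}}
Let $\om=\om_4$. Then $m=3$, $(\om,\om)=6$ and
$\fk=\fk_1\oplus\fk_2\oplus\fk_3$, where the summands are copies of
$\msl_3$ with simple roots $\{-\theta,\al_2\}$, $\{\al_1,\al_3\}$,
$\{\al_6,\al_5\}$. The algebra $[\fg_0,\fg_0]$ is that of
$L=SL_2\times SL_3\times SL_3$, with $\msl_2\subset\fk_1$. The diagram
involution $\iota$ fixes $\msl_2$ pointwise, and we use it to identify
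the two factors $SL_3$.

The space $\fg_{-1}=\C^2\otimes\C^3\otimes\C^3$ consists of pairs
$(A,B)$ of $3\times3$ matrices, and $\fg_{-2}$ consists of single
$3\times3$ matrices $C$. The group $SL_2$ acts linearly on the pair
$(A,B)$ and fixes $C$. An element $(k,k')\in SL_3\times SL_3$ acts by
\[
(A,B,C)\mapsto\bigl(kAk'^{\top},\ kBk'^{\top},\
(k'^{\top})^{-1}Ck^{-1}\bigr).
\]
By Schur's lemma, there are signs $\vep,\vep'$ such that
\begin{equation}\label{iota}
\iota(A,B,C)=(\vep A^\top,\vep B^\top,\vep'C^\top).
\end{equation}
We let $\iota$ act on $V$ and $V_{2\om}$, fixing the highest vectors.

\begin{lemma}\label{UPPER}
One has $V[l]\subset F_{\lfloor(l+7)/3\rfloor}V$ for all $l$.
\end{lemma}

\begin{proof}
A generic pair $x=(A,B)$ is $L$-conjugate to a pair of diagonal
matrices, so it is a sum of three decomposable tensors. Each of them
is $L$-conjugate to a multiple of $f_{\al_4}$, so its square kills
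$v$. Since they commute on $V^a$, we get $x^4v=0$ there. Such powers
$x^4$ span $S^4(\fg_{-1})$.

Hence the part of $V^a$ corresponding to $V[l]$ is spanned by
monomials with $a,b,c$ factors from $\fg_{-1},\fg_{-2},\fg_{-3}$,
where $a\le3$ and $a+2b+3c=l$. For $l\le6$ this gives
$3(a+b+c)-l=2a+b\le7$, as required. For $l>6$, use induction and
Lemma \ref{KINV}(i).
\end{proof}

\begin{lemma}\label{ODD}
There is a nonzero $\fk$-invariant linear form $\ell$ on $V_{2\om}$
such that $\ell\circ\iota=-\ell$.
\end{lemma}

\begin{proof}
The adjoint group $G$ acts on $V$ and preserves a nondegenerate
bilinear form $\langle\,,\rangle$. The rotation of the completed
Dynkin diagram is induced by an element of $W$. Let $\varrho\in G$
represent it, with $\varrho(\fk_r)=\fk_{r+1}$ for $r$ modulo $3$.

The $\fk$-module $V_1=\U(\fk)v$ is irreducible and has multiplicity
one in $V$. It is trivial over $\fk_2\oplus\fk_3$. Over $\fk_1$ it is
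the symmetric cube of a three-dimensional module, because
$(\om,\al_2)=0$ and $(\om,\theta)=3$. In particular, its
$\msl_2$-invariants are the multiples of $v$. Let $V_2=\varrho V_1$
and $V_3=\varrho^2V_1$, and let $\pi_r$ be the $\fk$-equivariant
projection of $V$ onto $V_r$. The quadratic forms
\[
Q_r(u)=\langle\pi_ru,u\rangle
\]
are $\fk$-invariant and satisfy $Q_{r+1}(\varrho u)=Q_r(u)$.

Take $u=\exp(C)v$ with $C\in\fg_{-2}$. This vector is
$\msl_2$-invariant, so $\pi_1u=v$. Then $Q_1(u)=\langle v,u\rangle$ is
an $L$-invariant polynomial of degree $6$ in $C$, that is,
\begin{equation}\label{Q1}
Q_1(u)=\langle v,\exp(C)v\rangle=\kappa\,(\det C)^2.
\end{equation}
Here $\kappa\ne0$. Indeed, consider the roots $\beta_1,\beta_2,\beta_3$
with coordinates $(0,1,1,2,1,0)$, $(1,1,1,2,1,1)$, $(1,1,2,2,2,1)$ in
the basis of simple roots. They are pairwise orthogonal, their sum is
$\om$, and $(\om,\beta_j)=2$. So for $C=\sum_jf_{\beta_j}$, the
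component of $u$ of weight $-\om$ is
$\frac18f_{\beta_1}^2f_{\beta_2}^2f_{\beta_3}^2v\ne0$.

On the other hand, $\fk_3$ acts trivially on $V_2$. The
$L$-equivariant map $C\mapsto\pi_2u$ is thus invariant under one
factor $SL_3$, so it is a function of $\det C$. Its values are then
$\fk_2$-invariant too, hence zero. Therefore $Q_2(u)=0$.

We see that $Q_1\ne Q_2$ on the orbit $Gv$. Applying $\varrho$, we get
$Q_2\ne Q_3$ on $Gv$. Since $u\otimes u\in V_{2\om}$ for all
$u\in Gv$, the $\fk$-invariant form
\[
\ell(u\otimes u')=\langle(\pi_2-\pi_3)u,u'\rangle
\]
is nonzero on $V_{2\om}\subset V\otimes V$. The involution $\iota$
multiplies $\langle\,,\rangle$ by a scalar, which is $1$ by
\eqref{iota} and \eqref{Q1}. It interchanges the extremal weights
$\varrho(\om)$ and $\varrho^2(\om)$, and therefore $\pi_2$ and
$\pi_3$. Hence $\ell\circ\iota=-\ell$.
\end{proof}

\begin{proposition}\label{E6}
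For $E_6$, property $(\star)$ holds with $\om=\om_4$ and $s=8$.
\end{proposition}

\begin{proof}
The zero weight space of $V\otimes V$ lies in
$\bigoplus_{l+l'=12}V[l]\otimes V[l']$. By Lemma \ref{UPPER}, its
filtration degree is at most $\lfloor26/3\rfloor=8$.

Let $\psi(A,B,C)$ correspond to the form $\ell$ from Lemma \ref{ODD}.
Denote by $\psi_a$ its component of degree $a$ in $(A,B)$. By
Lemma \ref{KINV}, only even $a$ occur, and $\psi_a$ has degree $6-a/2$
in $C$. Its ordinary degree is $6+a/2$, so it suffices to prove that
$\psi_0=\psi_2=\psi_4=0$.

Each $\psi_a$ is $L$-invariant and changes sign under $\iota$. An
invertible $C$ is $L$-conjugate to a scalar matrix, so $\psi_a$ is
determined by $\psi_a(A,B,1)$. The latter is invariant under
simultaneous conjugation of $A,B$. It is therefore a polynomial in the
traces of words in $A,B$ \cite{Pr}.

For $a=2$, the $SL_2$-invariance makes $\psi_2(A,B,1)$ bilinear and
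skew-symmetric in $A,B$. But $\tr A\tr B$ and $\tr AB$ are symmetric,
so $\psi_2=0$. Let $a=0$ or $4$. A word of length at most $4$ in two
letters is a cyclic shift of its reversal. Hence $\psi_a(A,B,1)$ does
not change when $A,B$ are transposed. The signs in \eqref{iota} have
no effect, since $a$ and $6-a/2$ are even. So $\psi_a\circ\iota$
coincides with $\psi_a$ at $C=1$. It also equals $-\psi_a$, and we
conclude that $\psi_a=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TYPEE}]
Property $(\star)$ provides a weight vector in $V_{2\om}$ as in
Lemma \ref{SEMI}, for $\la_1=\la_2=\om$. Such a vector persists under
the inclusions of diagrams $E_6\subset E_7\subset E_8$. Indeed,
consider the weights that differ from the highest one by a sum of
roots of the subdiagram. Their weight spaces form the irreducible
module over the smaller algebra, and only the root vectors of that
algebra contribute to their PBW-filtration. The same applies to the
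tensor square.

By Lemma \ref{SEMI} and \eqref{defect}, $D_{2\om_4}\ne0$ for
$E_6,E_7,E_8$ and $D_{2\om_2}\ne0$ for $E_7,E_8$. It remains to apply
Corollary \ref{CRIT}(i).
\end{proof}

\section{\sc Perspectives}

For $(E_6,2\om_4)$ and $(E_7,2\om_2)$, the proof shows that the
coefficient of $X_0$ in $D_\la$ is positive. So the two sides of
\eqref{conj} already differ in their constant terms. Property
$(\star)$ also shows that $V^a_{2\om}\to V^a_\om\otimes V^a_\om$ is
not injective in these two cases.

Type $D$ is the only simply-laced type in which the conjecture remains
undecided. By Corollary \ref{CRIT}, it is equivalent there to the case
of the fundamental weights together with the multiplicativity of
$\cB_\la(1,\tau)$ in $\la$. By Lemma \ref{SEMI}, it would imply that
all maps $V^a_{\la+\mu}\to V^a_\la\otimes V^a_\mu$ are injective for
$\mathfrak{so}_{2n}$. In type $E$, we have not determined the exact
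set of weights for which \eqref{conj} holds.

\end{document}
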